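\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbf F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\OL}{O_{\rm Lip}}
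\newcommand{\ri}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kj}{k^{(j)}}
\newcommand{\uans}{u_{\rm ans}}
\newcommand{\ul}{{\rm ul}}
\newcommand{\sym}{{\rm sym}}

\begin{document}

\title{A Short Justification of the Coupled Mode Approximation of Out-of-Plane Gap Solitons in Maxwell Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near the edge of a spectral gap, out-of-plane gap solitons of a two-dimensional Kerr photonic crystal are described by Bloch waves whose envelopes solve coupled mode equations (CMEs). Dohnal and Romani [Nonlinearity 34 (2021)] justified this description with an $H^2(\R^2)$-error of order $\eps$, where $\eps^2$ is the distance of the frequency from the edge. We give a short, self-contained proof of their theorem. An operator norm approximation of the Maxwell resolvent, of the kind known from homogenization, and an exact averaging identity for the nonlinearity reduce the problem to one contraction argument in the physical variables. One of the original assumptions is not needed.
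\end{abstract}

%-----------------------------------------------
\section{Introduction}\label{S:intro}

The electromagnetic field in a charge free dielectric with a Kerr response obeys
\[
\mu_0\partial_tH=-\nabla\times E,\qquad \partial_tD=\nabla\times H,\qquad \nabla\cdot D=\nabla\cdot H=0,
\]
where $D_d=\epsilon_0\big(\epsilon E_d+\sum_{a,b,c=1}^3\chi^{(3)}_{a,b,c,d}E_aE_bE_c\big)$ for $d=1,2,3$. In a two-dimensional photonic crystal $\epsilon$ and $\chi^{(3)}$ depend only on $x=(x_1,x_2)$ and are periodic with respect to a lattice $\Lambda\subset\R^2$. We write $\cQ$ for the Wigner-Seitz cell of $\Lambda$, $\Lambda^*$ for the reciprocal lattice and $\B$ for the Brillouin zone. For $v,w\in\C^3$ we set $v\cdot w:=\sum_d v_dw_d$, and for vector fields $\langle v,w\rangle:=\int_\cQ v\cdot\overline w\dd x$.

Consider fields $E=e^{\ri(\kappa x_3-\omega t)}u(x)+\text{c.c.}$ After the third harmonic is dropped and $\omega$ is rescaled by the speed of light, the profile $u:\R^2\to\C^3$ satisfies
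\begin{equation}\label{eq}
(L-\omega^2\epsilon)u=\omega^2F(u),\qquad L:=\nabla'\times\nabla'\times,\qquad \nabla':=(\partial_1,\partial_2,\ri\kappa)^{\mathsf T}.
\end{equation}
Here $F(u):=\bF(u,u,u)$ with
\[
\bF_d(u,v,w):=\sum_{a,b,c=1}^3\underline\chi^{(3)}_{a,b,c,d}\,u_av_b\overline{w}_c,\qquad
\underline\chi^{(3)}_{a,b,c,d}:=\chi^{(3)}_{c,b,a,d}+\chi^{(3)}_{a,c,b,d}+\chi^{(3)}_{a,b,c,d}.
\]
Localized solutions of \eqref{eq} with $\omega$ in a spectral gap are known as \textit{out-of-plane gap solitons}.

To describe them near a gap edge, put $\nabla_k':=\nabla'+\ri(k_1,k_2,0)^{\mathsf T}$ and $L_k:=\nabla'_k\times\nabla'_k\times$ for $k\in\R^2$. The band functions $0<\omega_1(k)\le\omega_2(k)\le\dots$ and the $\Lambda$-periodic Bloch eigenfunctions $p_n(\cdot,k)$ are defined by
\begin{equation}\label{Bloch-ev}
L_kp_n=\omega_n(k)^2\epsilon p_n,\qquad\langle\epsilon p_n,p_n\rangle=1.
\end{equation}
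Let $\omega_*$ be a gap edge, attained by the band $\omega_{n_*}$ at the points $k^{(1)},\dots,k^{(N)}$, and abbreviate
\[
\psi_j:=p_{n_*}(\cdot,\kj),\qquad \phi_j(x):=e^{\ri\kj\cdot x}\psi_j(x),\qquad M_j:=\nabla^2\omega_{n_*}(\kj).
\]
The frequency is taken as
\begin{equation}\label{omega}
\omega=\omega_*+\Omega\eps^2,\qquad 0<\eps\ll1,
\end{equation}
where the sign $\Omega\in\{-1,1\}$ points into the gap. Dohnal and D\"orfler \cite{DD} derived the formal approximation
\begin{equation}\label{ansatz}
\uans(x)=\eps\sum_{j=1}^NA_j(\eps x)\phi_j(x),
\end{equation}
in which the envelopes solve the \textit{coupled mode equations} (CMEs)
\begin{equation}\label{CME}
\Omega A_j+\tfrac12\nabla\cdot(M_j\nabla A_j)+\cN_j(A)=0,\qquad
\cN_j(A):=\sum_{(\alpha,\beta,\gamma)\in\sigma_j}I^{\,j}_{\alpha,\beta,\gamma}A_\alpha A_\beta\overline{A_\gamma},
\end{equation}
for $j=1,\dots,N$. The set $\sigma_j$ consists of the triples with $k^{(\alpha)}+k^{(\beta)}-k^{(\gamma)}-\kj\in\Lambda^*$, and
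\begin{equation}\label{I}
I^{\,j}_{\alpha,\beta,\gamma}:=\frac{\omega_*}2\big\langle\bF(\phi_\alpha,\phi_\beta,\phi_\gamma),\phi_j\big\rangle.
\end{equation}

The approximation \eqref{ansatz} was justified by Dohnal and Romani \cite{DR}, and our purpose is a simpler proof of their result. Its hypotheses, including non-degeneracy, are listed in Sec.~\ref{S:ass}.

\begin{defn}
Let $(\PT v)(x):=\overline{v(-x)}$. A function $v$ on $\R^2$ is \textit{$\PT$-symmetric} if $\PT v=v$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.1]{DR}}]\label{T:main}
Let $\kappa\in\R\setminus\{0\}$ and assume (A1)--(A6). Let $A\in H^{s_A}(\R^2,\C^N)$, $s_A>1$, be a $\PT$-symmetric non-degenerate solution of \eqref{CME}. Then there are $c,\eps_0>0$ such that for every $\eps\in(0,\eps_0)$ equation \eqref{eq} with the frequency \eqref{omega} has a $\PT$-symmetric solution $u\in H^2(\R^2,\C^3)$ with
\[
\|u-\uans\|_{H^2(\R^2)}\le c\,\eps.
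\]
\end{thm}

\begin{remark}
As in \cite{DR}, the phases of the $\phi_j$ are chosen so that these functions are $\PT$-symmetric, see Sec.~\ref{S:ass}. In the introduction of the arXiv version of \cite{DR} the coefficients \eqref{I} are printed with $\chi^{(3)}$ in place of $\underline\chi^{(3)}$. Formula \eqref{I} is the one that matches $F$ and is used in the proof there (Sec.~4.6). The further assumption (A7) of \cite{DR} is not used below.
\end{remark}

\begin{remark}
The only earlier proof of Theorem \ref{T:main} known to us is that of \cite{DR}. It belongs to a line of Lyapunov-Schmidt arguments developed for the periodic Gross-Pitaevskii equation \cite{DPS,DU,DP}; see also \cite{IW} and the recent \cite{BDDT}. The Bloch transform of the solution is split into four parts, with cut-offs on the scale $\eps^r$, $0<r<1$, and these are found by three nested fixed point arguments. This requires estimates of convolutions in Bloch variables and a separate regularity theory for the Bloch eigenfunctions as functions of $k$.

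Here the Bloch transform is applied only to the linear equation. The outcome is the formula
\begin{equation}\label{idea}
\eps^2\omega^2(L-\omega^2\epsilon)^{-1}=J\cD^{-1}J^\dagger+O(\eps)\qquad\text{in the operator norm on }H^2(\R^2),
\end{equation}
where $\cD$ is the linear part of the CMEs, $J$ builds a wave packet from band-limited envelopes, and $J^\dagger$ is a multiple of the adjoint of $J$. On such wave packets $\eps^{-2}J^\dagger F$ reproduces the band-limited nonlinearity of the CMEs exactly. All remaining terms are controlled by one product estimate, and a single contraction gives the solution together with the error bound.
\end{remark}

\begin{remark}
Approximations of the type \eqref{idea} are due to Birman \cite{B} and to Birman and Suslina \cite{BS}, who proved them in $L^2$ for scalar elliptic operators; see \cite{M} for the energy norm. We follow their spectral approach and prove the version needed for the non-elliptic operator $L$. Constructing small solitary waves from the norm convergence of a rescaled linear operator is an idea of Friesecke and Pego \cite{FP} for lattices. The restriction to $\PT$-symmetric functions is taken from \cite{DP,DR}. The use of the divergence of the equation in Lemma \ref{L:res} and the support argument in Lemma \ref{L:av} have counterparts in \cite{DR}. No result of these papers enters the proof, which relies only on textbook functional analysis.
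\end{remark}

Sec.~\ref{S:lin} treats the function spaces and the linear problem on the periodicity cell. The assumptions are stated in Sec.~\ref{S:ass}, and Theorem \ref{T:main} is proved in Sec.~\ref{S:proof}. The Appendix contains the standard perturbation argument for a simple eigenvalue. Throughout, $c$ denotes positive constants independent of $\eps\in(0,1]$.

%-----------------------------------------------
\section{Function Spaces, Spectrum and Bloch Transformation}\label{S:lin}

In this section $\kappa\ne0$, and $\epsilon>0$ is periodic with $\epsilon\in W^{2,\infty}(\R^2)$ and $\epsilon^{-1}\in L^\infty(\R^2)$.

\subsection{Function Spaces}

The spaces $L^2$ and $H^s$ are taken over $\R^2$, and $L^2_\#$, $H^s_\#$ are their $\Lambda$-periodic counterparts. The bounded operators from $X$ to $Y$ form the space $\cL(X,Y)$, and $\cL(X):=\cL(X,X)$. We also use the uniformly local space $H^2_\ul$ of all $v\in H^2_{\rm loc}(\R^2)$ with
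\[
\|v\|_\ul:=\sup_{Z\in\Lambda}\|v\|_{H^2(\cQ+Z)}<\infty .
\]
Clearly $\|v\|_\ul\le\|v\|_{H^2}$. Since $H^2(\cQ)$ is an algebra, estimating cell by cell gives
\begin{equation}\label{prod}
\|vw\|_\ul\le c\|v\|_\ul\|w\|_\ul,\qquad \|vw\|_{H^2}\le c\|v\|_\ul\|w\|_{H^2}.
\end{equation}
For $b\in H^2$ we have $\|\partial^\alpha(b(\eps\cdot))\|_{L^2}=\eps^{|\alpha|-1}\|\partial^\alpha b\|_{L^2}$ and $\|b\|_{L^\infty}\le c\|b\|_{H^2}$. Hence
\begin{equation}\label{scal}
\|b(\eps\cdot)\|_\ul\le c\|b\|_{H^2},\qquad
\|\eps b(\eps\cdot)\|_{H^2}\le c\big\|(1+\eps|\eta|)^2\,\widehat b(\eta)\big\|_{L^2}\le c\|b\|_{H^2},
\end{equation}
where $\widehat b(\eta):=(2\pi)^{-2}\int_{\R^2}b(y)e^{-\ri\eta\cdot y}\dd y$.

\subsection{Spectral Problem on the Periodicity Cell}

The form $\langle\nabla_k'\times v,\nabla_k'\times w\rangle$ is closed and non-negative on the space $V:=\{v\in L^2_\#:\nabla'\times v\in L^2_\#\}$, which does not depend on $k$. It defines $L_k$ as an element of $\cL(V,V^*)$, polynomial in $k$. It also defines the self-adjoint operator $\cA_k=\epsilon^{-1}L_k$ in $L^2_\#$ with the inner product $\langle\epsilon\,\cdot,\cdot\rangle$. With $\nabla\epsilon:=(\partial_1\epsilon,\partial_2\epsilon,0)^{\mathsf T}$ and $\Delta_k:=\nabla'_k\cdot\nabla'_k$ we have
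\begin{equation}\label{ident}
L_kv=-\Delta_kv+\nabla'_k(\nabla'_k\cdot v),\qquad \nabla'_k\cdot(\epsilon v)=\epsilon\nabla'_k\cdot v+\nabla\epsilon\cdot v .
\end{equation}
The symbol of $-\Delta_k$ is $|k+K|^2+\kappa^2>0$, $K\in\Lambda^*$. Thus $-\Delta_k:H^{s+2}_\#\to H^s_\#$ is an isomorphism for all $s\in\R$.

The kernel of $\cA_k$ contains the gradients $\nabla'_kH^1_\#$. If $v\in V$ is orthogonal to it, then $\nabla'_k\cdot(\epsilon v)=0$, so $\nabla'_k\cdot v\in L^2_\#$ and $\|v\|_{H^1_\#}\le c\|v\|_V$ by \eqref{ident}. By Rellich's theorem $\cA_k$ has compact resolvent on the orthogonal complement of its kernel. Therefore
\[
\sigma(\cA_k)=\{0\}\cup\{\omega_n(k)^2:n\in\N\},\qquad \omega_n(k)\to\infty\quad(n\to\infty),
\]
with $\omega_n(k)$ as in \eqref{Bloch-ev}. The functions $\omega_n$ are $\Lambda^*$-periodic because $L_{k+K}=e^{-\ri K\cdot x}L_ke^{\ri K\cdot x}$ for $K\in\Lambda^*$.

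\subsection{Inhomogeneous Linear Equation}

By the spectral theorem, $L_k-z\epsilon:V\to V^*$ is an isomorphism exactly when $(k,z)$ belongs to
\[
\cU:=\{(k,z)\in\R^2\times\C:z\notin\sigma(\cA_k)\}.
\]
The isomorphisms form an open set, on which inversion is smooth. Hence $\cU$ is open and
\[
R(k,z):=(L_k-z\epsilon)^{-1}
\]
is a $C^\infty$-function on $\cU$ with values in $\cL(V^*,V)\subset\cL(L^2_\#)$. We need the same property in $H^2_\#$.

\begin{lem}\label{L:res}
We have $R\in C^\infty(\cU,\cL(H^2_\#))$. Moreover, every Bloch eigenfunction lies in $H^2_\#$.
\end{lem}

\begin{proof}
Let $z\ne0$, $v\in V$, $f\in H^2_\#$ and $(L_k-z\epsilon)v=f$. Taking the divergence yields
\[
\nabla'_k\cdot v=-\epsilon^{-1}\nabla\epsilon\cdot v-(z\epsilon)^{-1}\nabla'_k\cdot f.
\]
We insert this into the first identity in \eqref{ident} and obtain $v=Tv+Uf$, where
\[
Tv:=(-\Delta_k)^{-1}\big(z\epsilon v+\nabla'_k(\epsilon^{-1}\nabla\epsilon\cdot v)\big),\qquad
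Uf:=(-\Delta_k)^{-1}\big(f+z^{-1}\nabla'_k(\epsilon^{-1}\nabla'_k\cdot f)\big).
\]
As $\epsilon^{-1},\nabla\epsilon\in W^{1,\infty}$, we have $T\in\cL(L^2_\#,H^1_\#)\cap\cL(H^1_\#,H^2_\#)$ and $U\in\cL(H^2_\#)$, with smooth dependence on $k$ and $z\neq0$. One iteration gives
\[
v=T^2v+(T+1)Uf,\qquad T^2\in\cL(L^2_\#,H^2_\#).
\]
For $f=0$ this is the second claim. On $\cU$ it shows that $R=T^2R+(T+1)U$, which implies the first.
\end{proof}

\subsection{Bloch Transformation}

For any translate $\B'$ of $\B$ and $s\ge0$ the Bloch transform
\[
\widetilde v(x,k):=\sum_{K\in\Lambda^*}\widehat v(k+K)e^{\ri K\cdot x}
\]
is an isomorphism from $H^s$ onto $L^2(\B',H^s_\#)$, as Parseval's identity shows. It turns $\nabla'$ into $\nabla'_k$ and commutes with multiplication by bounded periodic functions. Also, $\int_\cQ\widetilde v(x,k)\dd x=|\cQ|\,\widehat v(k)$.

%-----------------------------------------------
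\section{Assumptions}\label{S:ass}

The following are the hypotheses of \cite{DR}, with the same numbering.
\begin{enumerate}
\item[(A1)] The coefficients $\epsilon$ and $\chi^{(3)}$ are real and $\Lambda$-periodic, and $\epsilon$ is positive.
\item[(A2)] The set $\{\omega_n(k):n\in\N,\,k\in\B\}$ has a gap. We fix an edge $\omega_*$ and $\Omega\in\{-1,1\}$ such that $\omega_*+\Omega\tau$ lies in the gap for all small $\tau>0$.
\item[(A3)] The band functions take the value $\omega_*$ in $\B$ only at the distinct points $k^{(1)},\dots,k^{(N)}$. For each $j$ the eigenvalue $\omega_*^2=\omega_{n_*}(\kj)^2$ of $\cA_{\kj}$ is simple.
\item[(A4)] At each $\kj$ the function $\omega_{n_*}$ is twice continuously differentiable and its Hessian $M_j$ is definite.
\item[(A5)] $\epsilon\in W^{2,\infty}(\R^2)$, $\epsilon^{-1}\in L^\infty(\R^2)$ and $\chi^{(3)}\in H^2_{\rm loc}(\R^2)$.
\item[(A6)] Both $\epsilon$ and $\chi^{(3)}$ are even.
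\end{enumerate}
We do not require (A7) of \cite{DR}, the simplicity of $\omega_{n_*}(k)$ for almost every $k\in\B$.

By (A2) and continuity, $\Omega(\omega_{n_*}(k)-\omega_*)\le0$ near $\kj$. Hence $\nabla\omega_{n_*}(\kj)=0$, and $-\Omega M_j$ is positive definite by (A4). Consequently
\begin{equation}\label{symbol}
\ell_j(\eta):=\tfrac12\,\eta\cdot M_j\eta-\Omega\qquad\text{satisfies}\qquad c\,|\ell_j(\eta)|\ge1+|\eta|^2 .
\end{equation}
The Fourier multiplier $\cD$ with the symbol $\operatorname{diag}(\ell_1,\dots,\ell_N)$ is thus an isomorphism from $H^2$ onto $L^2$, and the CMEs \eqref{CME} read
\[
\cG(A):=\cD A-\cN(A)=0.
\]
The solution in Theorem \ref{T:main} belongs to $L^2\cap L^\infty$, so $A=\cD^{-1}\cN(A)\in H^2$.

\begin{defn}\label{D:nondeg}
A solution $A$ of \eqref{CME} is \textit{non-degenerate} if the kernel of the real-linear operator $\cG'(A):H^2\to L^2$ is the real span of $\partial_1A$, $\partial_2A$ and $\ri A$.
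\end{defn}

It remains to record the consequences of (A6). The map $\PT$ preserves products and anticommutes with $\nabla'$ and $\nabla'_k$. Therefore $L-\omega^2\epsilon$, $\cA_k$ and $F$ commute with $\PT$. By simplicity $\PT\psi_j=e^{\ri\vartheta_j}\psi_j$ for some $\vartheta_j\in\R$. We replace $\psi_j$ by $e^{\ri\vartheta_j/2}\psi_j$, which makes $\psi_j$ and $\phi_j$ $\PT$-symmetric. For $(\alpha,\beta,\gamma)\in\sigma_j$ the integrand in \eqref{I} is then periodic and $\PT$-symmetric, so $I^{\,j}_{\alpha,\beta,\gamma}$ is real and $\cN$ commutes with $\PT$. So does every Fourier multiplier with a real symbol, since $\widehat{\PT v}=\overline{\widehat v}$. The real Banach spaces of $\PT$-symmetric functions in $L^2$ and $H^2$ are denoted by $L^2_\sym$ and $H^2_\sym$.

%-----------------------------------------------
\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Choose a translate $\B'$ of $\B$ whose boundary does not meet the sets $\kj+\Lambda^*$, and replace each $\kj$ by its representative in $\B'$. This does not change $\phi_j$, $M_j$ or $\sigma_j$. Let $\delta>0$ be so small that the discs $\bD_j:=\{k:|k-\kj|<\delta\}$ are disjoint and contained in $\B'$, and that
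\begin{equation}\label{delta}
|\theta|>4\delta\qquad\text{for all nonzero }\theta\in k^{(\alpha)}+k^{(\beta)}-k^{(\gamma)}-\kj+\Lambda^*\text{ and all }\alpha,\beta,\gamma,j.
\end{equation}
The radius $\delta$ is decreased once more in Lemma \ref{L:dec}. It does not depend on $\eps$.

\subsection{Decomposition of the Resolvent}

Let $\Pi$ be the Fourier projection onto $\{|\eta|<\delta/\eps\}$. For envelopes $B:\R^2\to\C^N$ and fields $f:\R^2\to\C^3$ we define
\[
(JB)(x):=\eps\sum_{j=1}^N(\Pi B_j)(\eps x)\phi_j(x),\qquad
(J^\dagger f)_j:=\frac{\omega_*|\cQ|}{2\eps}\,\Pi\Big[(f\cdot\overline{\phi_j})(\cdot/\eps)\Big].
\]
Both operators depend on $\eps$ and commute with $\PT$. Lemma \ref{L:res} gives $\phi_j\in H^2_\ul\subset L^\infty$, so by \eqref{prod} and \eqref{scal}
\begin{equation}\label{J}
\|JB\|_{H^2}\le c\|B\|_{H^2},\qquad\|JB\|_\ul\le c\,\eps\|B\|_{H^2},\qquad\|J^\dagger f\|_{L^2}\le c\|f\|_{L^2}.
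\end{equation}

\begin{lem}\label{L:dec}
Let $\delta$ be fixed sufficiently small. For all small $\eps>0$ and all $f\in H^2$ the equation
\[
(L-\omega^2\epsilon)u=\eps^2\omega^2f
\]
has a unique solution $u\in H^2$. It has the form
\[
u=J\cD^{-1}J^\dagger f+\eps Sf,
\]
where $S=S_\eps$ is linear, commutes with $\PT$, and satisfies $\|S\|_{\cL(H^2)}\le c$.
\end{lem}

\begin{proof}
\textbf{Step 1.} \textit{The main term in Bloch variables.} The function $\widetilde{JB}(\cdot,k)$ vanishes for $k\in\B'\setminus\bigcup_j\bD_j$. For $k=\kj+\eps\eta\in\bD_j$ the definitions give
\[
\widetilde{JB}(\cdot,k)=\eps^{-1}\widehat B_j(\eta)\psi_j,\qquad
\widehat{(J^\dagger f)_j}(\eta)=\frac{\eps\omega_*|\cQ|}2\,\widehat{f\cdot\overline{\psi_j}}(k)=\frac{\eps\omega_*}2\big\langle\widetilde f(\cdot,k),\psi_j\big\rangle .
\]
Hence $J\cD^{-1}J^\dagger$ acts on $\widetilde f(\cdot,k)$ as the operator $\eps^2R_*(k)$, where $R_*(k):=0$ outside the discs and
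\[
R_*(k):=\frac{\omega_*^2}{m_*}P_j,\qquad P_j:=\langle\,\cdot\,,\psi_j\rangle\psi_j,\qquad m_*:=2\omega_*\eps^2\ell_j\Big(\frac{k-\kj}\eps\Big)\qquad\text{for }k\in\bD_j.
\]
The equation for $u$ is equivalent to $(L_k-\omega^2\epsilon)\widetilde u(\cdot,k)=\eps^2\omega^2\widetilde f(\cdot,k)$ for almost all $k\in\B'$. Existence, uniqueness and the bound on $S$ therefore follow once we show that, uniformly in $k\in\B'$,
\begin{equation}\label{fibre}
(k,\omega^2)\in\cU\qquad\text{and}\qquad\big\|\omega^2R(k,\omega^2)-R_*(k)\big\|_{\cL(H^2_\#)}\le c\,\eps^{-1}.
\end{equation}
By uniqueness the map $f\mapsto u$ then commutes with $\PT$, and hence so does $S$.

\textbf{Step 2.} \textit{Inside the discs.} Apply Lemma \ref{L:pole} at $(\kj,\omega_*^2)$. The smooth eigenvalue $\lambda(k)$ provided there equals $\omega_{n_*}(k)^2$ near $\kj$, because $\omega_{n_*}$ is continuous at $\kj$. For $k=\kj+\xi\in\bD_j$ put $t:=(|\xi|^2+\eps^2)^{1/2}$ and $m:=\lambda(k)-\omega^2$. Taylor's formula and \eqref{symbol} give
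\[
m=\omega_*\,\xi\cdot M_j\xi-2\omega_*\Omega\eps^2+O(t^3)=m_*+O(t^3),\qquad c\,|m_*|\ge t^2,
\]
with constants that stay fixed when $\delta$ decreases. For $\delta$ and $\eps$ small we thus have $c\,|m|\ge t^2$ as well. In particular $(k,\omega^2)\in\cU$. Since $P(k)=P_j+O(t)$, formula \eqref{pole} yields, in $\cL(H^2_\#)$,
\[
\omega^2R(k,\omega^2)-R_*(k)=\frac{\omega^2P(k)-\omega_*^2P_j}{m}+\frac{m_*-m}{m\,m_*}\,\omega_*^2P_j+O(1)=O(t^{-1}).
\]
As $t\ge\eps$, this proves \eqref{fibre} on $\bD_j$.

\textbf{Step 3.} \textit{Outside the discs.} By (A3) the compact set $\big(\overline{\B'}\setminus\bigcup_j\bD_j\big)\times\{\omega_*^2\}$ lies in the open set $\cU$. By Lemma \ref{L:res}, $R$ is bounded in $\cL(H^2_\#)$ on a neighbourhood of it. This proves \eqref{fibre} for the remaining $k$.
\end{proof}

\subsection{Nonlinear Estimates}

Set $\Phi:=\eps^{-2}F$. On the range of $J$ the nonlinearity can be averaged without any error.

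\begin{lem}\label{L:av}
For all $B\in H^2$ we have $J^\dagger\Phi(JB)=\Pi\cN(\Pi B)$.
\end{lem}

\begin{proof}
With $b:=\Pi B$ and $h^{\,j}_{\alpha,\beta,\gamma}:=\bF(\phi_\alpha,\phi_\beta,\phi_\gamma)\cdot\overline{\phi_j}$ we have
\[
\big(J^\dagger\Phi(JB)\big)_j=\frac{\omega_*|\cQ|}2\sum_{\alpha,\beta,\gamma=1}^N\Pi\Big[b_\alpha b_\beta\overline{b_\gamma}\;h^{\,j}_{\alpha,\beta,\gamma}(\cdot/\eps)\Big].
\]
Fix the indices. The function $h^{\,j}_{\alpha,\beta,\gamma}$ is a plane wave times an element of $H^2_\#$. It therefore has an absolutely convergent expansion $\sum_\theta h_\theta e^{\ri\theta\cdot x}$, where $\theta$ runs through $k^{(\alpha)}+k^{(\beta)}-k^{(\gamma)}-\kj+\Lambda^*$. The Fourier transform of $b_\alpha b_\beta\overline{b_\gamma}$ is supported in $\{|\eta|\le3\delta/\eps\}$, so by \eqref{delta} $\Pi$ annihilates every term with $\theta\ne0$. The term with $\theta=0$ is present exactly when $(\alpha,\beta,\gamma)\in\sigma_j$, and then $\frac12\omega_*|\cQ|h_0=I^{\,j}_{\alpha,\beta,\gamma}$.
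\end{proof}

We say that an $\eps$-dependent map with values in a Banach space $X$ is $\OL(\eps^\nu)$ in $X$ if both its supremum norm and its Lipschitz constant are at most $c\,\eps^\nu$. When three such maps are inserted into a bounded real-trilinear map, the exponents add.

\begin{lem}\label{L:nl}
As functions of $(B,w)$ on any fixed bounded subset of $H^2(\R^2,\C^N)\times H^2(\R^2,\C^3)$,
\begin{align}
\Phi(JB)&=\OL(1)\quad\text{in }H^2,\label{nl1}\\
\Phi(JB+\eps w)-\Phi(JB)&=\OL(\eps)\quad\text{in }H^2,\label{nl2}\\
J^\dagger\Phi(JB+\eps w)-\cN(B)&=\OL(\eps)\quad\text{in }L^2.\label{nl3}
\end{align}
\end{lem}

\begin{proof}
Since $\chi^{(3)}\in H^2_\ul$, the inequalities \eqref{prod} give
\[
\|\bF(v_1,v_2,v_3)\|_{H^2}\le c\|v_1\|_{H^2}\|v_2\|_\ul\|v_3\|_\ul,
\]
and the $H^2$-norm may equally be placed on $v_2$ or on $v_3$. By \eqref{J}, both $JB$ and $\eps w$ are $\OL(\eps)$ in $H^2_\ul$, so two such factors cancel the prefactor $\eps^{-2}$ of $\Phi$. In \eqref{nl1} the third factor is $JB$, which is $\OL(1)$ in $H^2$. In \eqref{nl2} every term of the trilinear expansion contains $\eps w$, which is $\OL(\eps)$ in $H^2$, and we take this as the third factor.

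By \eqref{nl2}, \eqref{J} and Lemma \ref{L:av}, the left hand side of \eqref{nl3} equals
\[
\Pi\big(\cN(\Pi B)-\cN(B)\big)+(\Pi-1)\cN(B)+\OL(\eps).
\]
The first two terms are $\OL(\eps^2)$ in $L^2$. Indeed, $\|\Pi-1\|_{\cL(H^2,L^2)}\le c\,\eps^2$, while $B$, $\Pi B$ and $\cN(B)$ are $\OL(1)$ in $H^2\subset L^\infty$.
\end{proof}

\subsection{Perturbed CMEs}

Non-degeneracy enters only through the next lemma, which does not involve $\eps$.

\begin{lem}\label{L:inv}
There are $\rho>0$ and a Lipschitz map $\Psi:\{r\in L^2_\sym:\|r\|_{L^2}\le\rho\}\to H^2_\sym$ such that $\Psi(0)=A$ and $\cG(\Psi(r))=r$.
\end{lem}

\begin{proof}
The map $\cG:H^2_\sym\to L^2_\sym$ is smooth, and $\cG'(A)=\cD-\cN'(A)$. The operator $\cN'(A)$ multiplies the components of its argument and their conjugates by continuous functions vanishing at infinity, so it is compact from $H^2$ to $L^2$. Hence $\cG'(A):H^2_\sym\to L^2_\sym$ is Fredholm of index zero. The functions $\partial_1A$, $\partial_2A$ and $\ri A$ change sign under $\PT$, and so do their real linear combinations. By Definition \ref{D:nondeg}, $\cG'(A)$ is injective on $H^2_\sym$ and thus an isomorphism. The inverse function theorem gives $\Psi$.
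\end{proof}

By Lemma \ref{L:dec}, a function $u=JB+\eps w$ with $B,w\in H^2$ solves \eqref{eq} provided that
\begin{equation}\label{system}
\cD B=J^\dagger\Phi(u),\qquad w=S\Phi(u).
\end{equation}
We solve \eqref{system} by taking as unknowns the residual $r$ of the CMEs and the correction $g$ of the nonlinear term. Let $\cB$ be the closed ball of radius $\rho$ about zero in $L^2_\sym(\R^2,\C^N)\times H^2_\sym(\R^2,\C^3)$. For $(r,g)\in\cB$ define successively
\begin{equation}\label{Bwu}
B:=\Psi(r),\qquad w:=S\big(\Phi(JB)+g\big),\qquad u:=JB+\eps w,
\end{equation}
and
\[
\cW(r,g):=\big(J^\dagger\Phi(u)-\cN(B),\ \Phi(u)-\Phi(JB)\big).
\]
All these functions are $\PT$-symmetric. By Lemma \ref{L:inv}, \eqref{nl1} and the bound on $S$, the map $(r,g)\mapsto(B,w)$ is $\OL(1)$ in $H^2\times H^2$. Then \eqref{nl2} and \eqref{nl3} show that $\cW=\OL(\eps)$ on $\cB$. For small $\eps$ the map $\cW$ is therefore a contraction of $\cB$ into itself, and its fixed point satisfies
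\begin{equation}\label{small}
\|r\|_{L^2}\le c\,\eps,\qquad\|w\|_{H^2}\le c.
\end{equation}
At the fixed point $\cD B=\cN(B)+r=J^\dagger\Phi(u)$ and $\Phi(JB)+g=\Phi(u)$. Thus \eqref{system} holds, and $u\in H^2_\sym$ solves \eqref{eq}.

\subsection{Approximation Error}

We write
\[
u-\uans=J\big(\Psi(r)-\Psi(0)\big)+\eps w+(JA-\uans).
\]
By \eqref{J}, \eqref{small} and the Lipschitz continuity of $\Psi$, the first two terms are at most $c\,\eps$ in $H^2$. The third equals $\eps\sum_j((\Pi-1)A_j)(\eps\cdot)\phi_j$. For $|\eta|\ge\delta/\eps$ we have $1+\eps|\eta|\le c\,\eps|\eta|$, so \eqref{prod} and \eqref{scal} yield
\[
\|JA-\uans\|_{H^2}\le c\big\|(1+\eps|\eta|)^2\widehat A(\eta)\big\|_{L^2(\{|\eta|\ge\delta/\eps\})}\le c\,\eps^2\|A\|_{H^2}.
\]
Altogether $\|u-\uans\|_{H^2}\le c\,\eps$, and Theorem \ref{T:main} is proved.\qed

%-----------------------------------------------
\appendix
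\section{Appendix}

The following description of $R$ near a simple eigenvalue is the usual argument with Riesz projections, cf.\ \cite[Chapters III and VII]{Kato}. Lemma \ref{L:res} allows it to be carried out directly in $H^2_\#$.

\begin{lem}\label{L:pole}
Let $z_0>0$ be a simple eigenvalue of $\cA_{k_0}$ with eigenfunction $p$, where $\langle\epsilon p,p\rangle=1$. There are $\tau>0$, a neighbourhood $Y$ of $k_0$, and $C^\infty$-maps $\lambda:Y\to\R$ and $P:Y\to\cL(H^2_\#)$ with $\lambda(k_0)=z_0$ and $P(k_0)=\langle\,\cdot\,,p\rangle p$ such that the following holds for $k\in Y$. The number $\lambda(k)$ is the only point of $\sigma(\cA_k)$ in $\{|z-z_0|\le2\tau\}$, and
\begin{equation}\label{pole}
\Big\|R(k,z)-\frac{P(k)}{\lambda(k)-z}\Big\|_{\cL(H^2_\#)}\le c\qquad\text{for }|z-z_0|\le\tau,\ z\ne\lambda(k),
\end{equation}
with $c$ independent of $k$ and $z$.
\end{lem}

\begin{proof}
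Choose $\tau$ so that $z_0$ is the only point of $\sigma(\cA_{k_0})$ on or inside the circle $\Gamma:=\{|\zeta-z_0|=2\tau\}$. For a small closed disc $Y$ about $k_0$ the compact set $Y\times\Gamma$ lies in $\cU$. Hence
\[
P(k):=-\frac1{2\pi\ri}\oint_\Gamma R(k,\zeta)\dd\zeta
\]
is smooth on $Y$, both in $\cL(L^2_\#)$ and, by Lemma \ref{L:res}, in $\cL(H^2_\#)$. Since $R(k,\zeta)\epsilon=(\cA_k-\zeta)^{-1}$, the operator $P(k)\epsilon$ is the spectral projection of $\cA_k$ for the interior of $\Gamma$. In particular $P(k_0)=\langle\,\cdot\,,p\rangle p$. The rank of a continuous family of projections is constant, so $\Gamma$ encloses exactly one point $\lambda(k)$ of $\sigma(\cA_k)$. After shrinking $Y$, the function $q(k):=P(k)(\epsilon p)$ is a nonzero eigenfunction for $\lambda(k)$, and it is smooth in $k$ with values in $H^2_\#$. Therefore
\[
\lambda(k)=\frac{\langle\nabla'_k\times q(k),\nabla'_k\times q(k)\rangle}{\langle\epsilon q(k),q(k)\rangle}
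\]
is smooth.

By the spectral theorem, $\zeta\mapsto R(k,\zeta)-P(k)/(\lambda(k)-\zeta)$ extends holomorphically to the closed disc bounded by $\Gamma$, with values in $\cL(L^2_\#)$. Moreover $\oint_\Gamma(\lambda(k)-\zeta)^{-1}(\zeta-z)^{-1}\dd\zeta=0$, because both poles lie inside $\Gamma$. Cauchy's formula thus gives
\[
R(k,z)-\frac{P(k)}{\lambda(k)-z}=\frac1{2\pi\ri}\oint_\Gamma\frac{R(k,\zeta)}{\zeta-z}\dd\zeta .
\]
Here $|\zeta-z|\ge\tau$, and $R$ is bounded in $\cL(H^2_\#)$ on $Y\times\Gamma$. This proves \eqref{pole}.
\end{proof}

%-----------------------------------------------
\end{document}
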